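\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{thm}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{subrem}[equation]{Remark}

\title[Nakai's conjecture for graded algebras]{The Liouville form and
Nakai's conjecture for graded algebras with few derivations of negative degree}
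\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a reduced, positively graded complex algebra whose differential
operators are generated by derivations. Nakai's conjecture predicts that $R$
is a polynomial ring. We prove this if at most one minimal generator of the
module of derivations has negative degree and vanishes at the vertex. Two such
generators are allowed if $R$ is normal with torsion class group. There is no
condition on the dimension, the embedding dimension or the singular locus.

The proof takes the trace of the Liouville form on an affine model of the
cotangent bundle. The graded case without any bound on the derivations of
negative degree is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main result}

\subsection{Introduction}

Let $R$ be a reduced $\C$-algebra of finite type and $D(R)$ its ring of
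differential operators. If $R$ is smooth, then $D(R)$ is generated by $R$ and
by the module $\Der(R)$ of derivations. Nakai conjectured the converse.

The conjecture is known for curves \cite{MV73, Bec78}, for cones over plane
curves \cite{Sin86}, for finite quotient singularities \cite{Ish85}, for
monomial rings \cite{Sch94}, and for varieties with smooth normalization
\cite{Tra99}. Isolated homogeneous hypersurface singularities are treated in
\cite{YZZ}. The basic example is the cubic cone of \cite{BGG72}.

Becker and Rego observed that Nakai's conjecture implies the Lipman--Zariski
conjecture \cite{Bec78, Reg77}. The singular normal surface with free tangent
sheaf constructed in the recent preprint \cite{Ope26} is therefore a
counterexample to both. For positively graded algebras, however, the
Lipman--Zariski conjecture is a theorem of Hochster \cite{Hoc77}, and one may
ask whether Nakai's stronger assertion survives in that setting.

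We show that it does, provided that $R$ has few derivations of negative degree.

\subsection{Main results}

A \emph{positively graded algebra} is a finitely generated $\C$-algebra
$R=\bigoplus_{i\ge 0}R_i$ with $R_0=\C$. We write $\m=R_{>0}$ for the ideal of
the vertex. The module $\Der(R)$ is graded, and so is its submodule
\[
  \Der(R)^0 := \{\delta\in\Der(R) \mid \delta(\m)\subset\m\}
\]
of vector fields that vanish at the vertex. Set
\[
  \nu(R) := \dim_\C \bigl(\Der(R)^0/\m\Der(R)\bigr)_{<0}.
\]

\begin{thm}[Nakai's conjecture for graded algebras]\label{thm:main}
Let $R$ be a reduced, positively graded algebra such that $D(R)$ is generated
by $R$ and $\Der(R)$. Assume that either
\begin{enumerate}
\item\label{il:one} $\nu(R)\le 1$, or
\item\label{il:two} $\nu(R)\le 2$, and $R$ is normal with torsion divisor
  class group.
\end{enumerate}
Then $R$ is a polynomial ring.
\end{thm}

\begin{subrem}
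We assume only that $D(R)$ is generated by $R$ and $\Der(R)$ as an algebra. An
operator of order $k$ is not required to be a combination of products of at
most $k$ derivations. In case~(\ref{il:one}), the scheme $\Spec R$ may be
reducible or non-normal.
\end{subrem}

\begin{subrem}
Derivations of negative degree occur even on normal, isolated complete
intersection singularities \cite{GS14}. They are the main difficulty in the
proof, because they give the cotangent bundle weights of both signs.
Remark~\ref{rem:limit} explains why our argument stops at the stated bounds.
\end{subrem}

Two situations where the hypothesis on $\nu(R)$ holds automatically are worth
recording.

\begin{cor}\label{cor:main}
Nakai's conjecture holds for a reduced, positively graded algebra $R$ if $R$
is generated in degree one, or if no component of $\Proj R$ is uniruled.
\end{cor}

The hypothesis on $D(R)$ enters the proof through the following result, which
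does not involve a grading.

\begin{thm}[Small boundary]\label{thm:small-intro}
Let $X=\Spec R$ be a normal affine variety such that $D(R)$ is generated by
$R$ and $\Der(R)$. Let $Z$ be the normalized spectrum of the $R$-algebra
generated by the symbols of derivations. Then $Z$ contains
$T^*X_{\mathrm{reg}}$ as an open set whose complement has codimension at least
two.
\end{thm}

In particular, the Liouville form is a reflexive $1$-form on $Z$. We prove a
version that also applies to reducible and non-normal algebras, see
Theorem~\ref{thm:small}.

\subsection{Outline of the paper}

Section~\ref{sec:notation} fixes notation and passes from $R$ to the
normalization of one component. Section~\ref{sec:trace} shows that the
contraction of a reflexive $1$-form with a vector field vanishes at every point
that has a system of parameters consisting of eigenfunctions. Contracting forms
with vector fields is the classical approach to the Lipman--Zariski conjecture,
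cf.~\cite{vSS85}. We apply it on $Z$ rather than on $X$.

Theorem~\ref{thm:small-intro} is proved in Section~\ref{sec:small} by comparing
Gelfand--Kirillov dimensions. In Section~\ref{sec:proof} we find a point of $Z$
that has a homogeneous system of parameters and at which the symbol of the
Euler field does not vanish. This proves Theorem~\ref{thm:main}. An appendix
contains the facts on the growth of modules that we use.

\part{TOOLS}

\section{Notation and standard facts}\label{sec:notation}

\subsection{Differential operators and symbols}

All derivations and differential operators are $\C$-linear. If $A$ is a domain
of finite type with fraction field $K$, then
\[
  D(A)=\{P\in D(K)\mid P(A)\subset A\},
\]
and an element of $D(K)$ is determined by its restriction to $A$. The ring
$D(K)$ is a domain. If $e_1,\dots,e_n$ is any $K$-basis of $\Der(K)$, the
ordered monomials $e^\alpha$ form a left $K$-basis of $D(K)$. We refer to
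\cite[Ch.~15]{MR01} for these facts.

\begin{notation}\label{not:symbol}
For $v\in\Der(K)$, let $\xi_v\in\Sym_K\Der(K)$ be its symbol, which is a
fiberwise linear function on the cotangent bundle. The \emph{Lie derivative}
$L_v$ is the derivation of $\Sym_K\Der(K)$ given by $L_v(a)=v(a)$ for $a\in K$
and $L_v(\xi_w)=\xi_{[v,w]}$.
\end{notation}

\begin{fact}[Seidenberg, \cite{Sei66}]\label{fact:seidenberg}
A derivation of a domain of finite type over $\C$ extends to a derivation of
its normalization. \qed
\end{fact}

\subsection{Passing to the normalization of a component}

The hypothesis of Nakai's conjecture need not be inherited by components or
normalizations in any obvious way. We use a weaker condition that is.

\begin{defn}[Nakai pair]\label{def:pair}
A \emph{Nakai pair} $(A,T)$ consists of a normal domain $A$ of finite type over
$\C$ and an $A$-submodule $T\subset\Der(A)$ closed under the Lie bracket, such
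that
\begin{equation}\label{eq:pair}
  c\cdot\Der(A)\subset T \quad\text{and}\quad c\cdot D(A)\subset\Delta
\end{equation}
for some non-zero $c\in A$. Here $\Delta\subset D(A)$ is the subalgebra
generated by $A$ and $T$.
\end{defn}

\begin{lem}\label{lem:pair}
Let $R$ be a reduced algebra of finite type such that $D(R)$ is generated by
$R$ and $\Der(R)$. Let $\p_1$ be a minimal prime, $R_1=R/\p_1$, and $A$ the
normalization of $R_1$. Then every derivation of $R$ induces derivations of
$R_1$ and of $A$. If $T$ is the $A$-module generated by the latter, then
$(A,T)$ is a Nakai pair.
\end{lem}

\begin{proof}
As $R$ is reduced, there is an element $c_1\notin\p_1$ with $c_1\p_1=0$. For
$a\in\p_1$ and $\delta\in\Der(R)$ we have $c_1\delta(a)=-a\delta(c_1)\in\p_1$.
Thus $\delta$ preserves $\p_1$, and it extends from $R_1$ to $A$ by
Fact~\ref{fact:seidenberg}. The formula
\begin{equation}\label{eq:bracket}
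  [av,bw]=ab[v,w]+av(b)w-bw(a)v
\end{equation}
shows that $T$ is closed under the bracket.

Choose a non-zero $c_2\in R_1$ with $c_2A\subset R_1$, and let $c\in A$ be the
product of $c_2$ with the image of $c_1$. Given $P\in D(A)$, the composition
\[
  R\longrightarrow A\xrightarrow{\;P\;}A\xrightarrow{\;c_2\;}R_1
  \xrightarrow{\;c_1\;}R
\]
is a differential operator of $R$, and it is a derivation if $P$ is. It induces
$cP$ on $R_1$. By hypothesis it is a non-commutative polynomial in elements of
$R$ and $\Der(R)$. The same polynomial in the induced operators on $A$ is an
element of $\Delta$ that agrees with $cP$ on $R_1$, and hence equals $cP$. This
gives both inclusions in~\eqref{eq:pair}.
\end{proof}

\begin{lem}\label{lem:codim1}
If $(A,T)$ is a Nakai pair and $\q\subset A$ is a prime of height one, then
$T_\q=\Der(A)_\q$.
\end{lem}

\begin{proof}
Let $t$ be a uniformizer of $A_\q$, and choose $\partial\in\Der(A)$ such that
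$\partial(t)$ is a unit of $A_\q$. Suppose that $v(t)\in tA_\q$ for all
$v\in T$. Then $\Delta$ preserves every ideal $t^kA_\q$. But
$c\partial^k\in\Delta$ sends $t^k$ to a unit multiple of $c$, which is not in
$t^kA_\q$ for large $k$. There is therefore a $v\in T$ such that $v(t)$ is a
unit.

By~\eqref{eq:pair} there is a smallest $k\ge0$ with
$t^k\Der(A)_\q\subset T_\q$. If $k>0$, then for all $w\in\Der(A)_\q$ we have
\[
  k\,v(t)\,t^{k-1}w=[v,t^kw]-t^k[v,w]\in T_\q ,
\]
contradicting minimality. Hence $k=0$.
\end{proof}

\section{Traces of reflexive $1$-forms}\label{sec:trace}

For the Euler field of a positive grading, the following proposition is in
substance the graded case of the Lipman--Zariski conjecture, and the use of a
homogeneous Noether normalization goes back to that context
\cite{Hoc77, Pla78}. What matters here is that the eigenvalues may have any
sign. The local computation in the proof is of the same kind as the one behind
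the finite covering trick of \cite[Cor.~2.12 and Sect.~3.1]{GKK10}.

\begin{prop}\label{prop:trace}
Let $(Z,z)$ be a normal complex germ of dimension $N\ge1$, and let $\eta$ be a
holomorphic vector field on it. Assume that there is a system of parameters
$g_1,\dots,g_N$ at $z$ with $\eta(g_i)=a_ig_i$ for constants $a_i\in\C$. Let
$\theta$ be a holomorphic $1$-form on $Z\setminus\Sigma$, where
$\Sigma\supset Z_{\mathrm{sing}}$ is analytic of codimension at least two. Then
$\theta(\eta)$, which is holomorphic on $Z$ by normality, vanishes at $z$.
\end{prop}

\begin{proof}
Choose representatives such that $g=(g_1,\dots,g_N):Z\to W$ is a finite
surjection onto a ball $W\subset\C^N$, with $g^{-1}(0)=\{z\}$. Let $d$ be its
degree. The field $\eta$ is $g$-related to the linear field
$\eta_0=\sum a_iy_i\,\partial/\partial y_i$.

Over the complement of the branch locus and of $g(\Sigma)$, summation over the
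sheets defines a holomorphic $1$-form $\Tr\theta$. Outside an analytic subset
of $W$ of codimension at least two, $\theta$ is holomorphic on the preimage,
and $g$ has the local normal form
$(u,u_2,\dots,u_N)\mapsto(u^e,u_2,\dots,u_N)$. In such a chart, put $y=u^e$.
The trace of $u^k\,du$ is $y^{(k+1)/e-1}\,dy$ if $e$ divides $k+1$, and zero
otherwise. The trace of $u^k\,du_j$ is $e\,y^{k/e}\,du_j$ if $e$ divides $k$,
and zero otherwise. Thus $\Tr\theta$ is holomorphic in codimension one, and by
Hartogs' theorem on all of $W$.

The identity $(\Tr\theta)(\eta_0)=\Tr\bigl(\theta(\eta)\bigr)$ holds where $g$
is unramified, and so everywhere. At the origin the left hand side is zero and
the right hand side is $d\cdot\theta(\eta)(z)$.
\end{proof}

The next lemma provides the parameters in our application.

\begin{lem}\label{lem:hsop}
Let $B$ be a $\mathbb Z$-graded domain of finite type over $\C$, and
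$Z=\Spec B$. Let $\varphi_1,\dots,\varphi_r\in B$ be homogeneous of negative
degree, where $r\ge0$, and let $Z'$ be their reduced zero set. Assume that $Z'$
has pure codimension $r$ and that $B':=\sO(Z')$ has no elements of negative
degree other than zero. Let $\varepsilon\in B_0$ be a function that does not
vanish identically on $Z'$. Then there is a point $z\in Z$ with
$\varepsilon(z)\ne0$ that has a system of parameters consisting of homogeneous
elements of $B$.
\end{lem}

\begin{proof}
We regard $\Spec B'_0=\Spec B'/B'_{>0}$ as a closed subset of $Z'$. The ring
$B'_0$ is reduced and $\varepsilon$ is non-zero in it. Choose a component $Y$
of $\Spec B'_0$ on which $\varepsilon$ does not vanish identically. The local
ring of $B'_0$ at the generic point of $Y$ is a field $L$, and
$B'\otimes_{B'_0}L$ is a finitely generated graded algebra with degree zero
part $L$. Its localization at the irrelevant ideal is the local ring of $Z'$
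along $Y$, of dimension
\[
  h=\dim Z-r-\dim Y .
\]
Take a homogeneous system of parameters of $B'\otimes_{B'_0}L$, clear
denominators, and lift to homogeneous elements $\psi_1,\dots,\psi_h\in B$. Then
$Y$ is an irreducible component of the common zero set of the $\varphi_i$ and
the $\psi_j$.

Let $z$ be a smooth point of $Y$ that lies on no other component of this zero
set and satisfies $\varepsilon(z)\neq0$. The map $B_0\to\sO(Y)$ is surjective,
so there are $\dim Y$ elements of $B_0$ that vanish at $z$ and restrict to
local coordinates on $Y$. Together with the $\varphi_i$ and $\psi_j$, they form
$\dim Z$ homogeneous functions with an isolated common zero at $z$.
\end{proof}

\part{THE COTANGENT BUNDLE AND NAKAI'S CONJECTURE}

\section{Proof of Theorem~\ref*{thm:small-intro}}\label{sec:small}

\begin{notation}\label{not:Z}
Let $(A,T)$ be a Nakai pair, with $X=\Spec A$ of dimension $n$ and function
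field $K$. Let $\sR\subset\Sym_K\Der(K)$ be the $A$-algebra generated by the
symbols $\xi_v$ with $v\in T$. Let $B$ be its normalization, $Z=\Spec B$, and
$p:Z\to X$ the projection. Finally, let $X^\circ\subset X$ be the open set
where $X$ is smooth and $T$ agrees with the tangent sheaf.
\end{notation}

The variety $Z$ has dimension $2n$, and $p^{-1}(X^\circ)=T^*X^\circ$. By
Lemma~\ref{lem:codim1}, the complement of $X^\circ$ has codimension at least
two in $X$. Theorem~\ref{thm:small-intro} is the case $T=\Der(A)$ of the
following statement.

\begin{thm}[Small boundary for Nakai pairs]\label{thm:small}
In the setting of Notation~\ref{not:Z}, the complement of $T^*X^\circ$ has
codimension at least two in $Z$.
\end{thm}

\subsection{Proof of Theorem~\ref*{thm:small}: Setup}

Assume to the contrary that there is a prime divisor $\Gamma\subset Z$ disjoint
from $T^*X^\circ$. Let $\p\subset A$ be the prime ideal of
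$\overline{p(\Gamma)}$. Its height is at least two. Replacing the element $c$
of~\eqref{eq:pair} by a non-zero multiple, we may assume that $c\in\p$.

Choose algebra generators $x_1,\dots,x_l$ of $A$ and module generators
$v_1,\dots,v_m$ of $T$. There is a number $e$ such that all $v_j(x_i)$ are
polynomials of degree at most $e$ in the $x$'s, and all $[v_j,v_k]$ are
combinations of the $v$'s with coefficients of that kind. Give the $x_i$ weight
$1$ and the $v_j$ weight $e+1$, and let $F_k\Delta$ be the span of the words of
weight at most $k$. These spaces are finite-dimensional, and the associated
graded algebra is commutative and finitely generated.

Appendix~\ref{sec:appendix} therefore applies. We write $d(M)$ for the
Gelfand--Kirillov dimension of a finitely generated right $\Delta$-module $M$.
If $A_g$ is a smooth localization of $A$, then $\Delta\subset D(A_g)$, and
$D(A_g)$ has Gelfand--Kirillov dimension $2n$ by \cite[Sect.~15.1]{MR01}. Hence
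\begin{equation}\label{eq:GK}
  d(\Delta)\le 2n .
\end{equation}
We will obtain two incompatible estimates for $d(\Delta/\p\Delta)$.

\subsection{Proof of Theorem~\ref*{thm:small}: The lower bound}

\begin{lem}\label{lem:lower}
We have $d(\Delta/\p\Delta)\ge 2n-1$.
\end{lem}

\begin{proof}
The ring $V:=\sO_{Z,\Gamma}\cap K$ is a discrete valuation ring of $K$. It
contains $A$, and its maximal ideal $\m_V$ contains $\p$. For $v\in T$, the Lie
derivative $L_v$ preserves $\sR$. By Fact~\ref{fact:seidenberg} it preserves
$B$, hence also the localization $\sO_{Z,\Gamma}$. It follows that
$v(V)\subset V$.

The $V$-module $\Lambda:=V\cdot T$ is finitely generated and torsion-free of
rank $n$, so it has a basis $e_1,\dots,e_n$. Its elements preserve $V$, and it
is closed under the bracket by~\eqref{eq:bracket}. Reordering products, by
induction on their length, shows that
\[
  U:=\bigoplus_\alpha V\cdot e^\alpha\subset D(K)
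\]
is a subring. It contains $\Delta$, and $\p\Delta\subset\m_VU$. The functions
$\xi_{e_i}$ belong to $\sO_{Z,\Gamma}$, and the elements of $\m_V$ vanish along
$\Gamma$. Consequently,
\begin{equation}\label{eq:symb}
  \text{the principal symbol of any non-zero element of $\p\Delta$ vanishes
  along $\Gamma$.}
\end{equation}

Since $B$ is finite over $\sR$, we can select $2n-1$ of the functions $x_i$ and
$\xi_{v_j}$ whose restrictions to $\Gamma$ are algebraically independent.
Consider the ordered words $x^av^b$ in the selected generators. The principal
symbol of a non-trivial $\C$-linear combination of these words is a non-zero
polynomial in the selected functions, and so does not vanish along $\Gamma$.
By~\eqref{eq:symb}, the words are linearly independent modulo $\p\Delta$. The
number of words of weight at most $k$ grows like a positive multiple of
$k^{2n-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:small}: The upper bound}

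\begin{lem}\label{lem:upper}
We have $d(\Delta/\p\Delta)\le 2n-2$.
\end{lem}

\begin{proof}
Consider the right $\Delta$-module $M:=\Delta/c^2\Delta$. Left multiplication
by $c^2$ is an injective endomorphism of the right module $\Delta$. Thus
$d(M)\le 2n-1$, by~\eqref{eq:GK} and Proposition~\ref{prop:growth}. The ring
$A$ acts on $M$ from the left, by endomorphisms of right modules. Let
$M'\subset M$ be the sub-bimodule of elements killed by some power of $\p$, and
set $N:=M/M'$.

\subsubsection*{Step 1: $N$ surjects onto $\Delta/\p\Delta$}
Let $P\in\Delta$ represent an element of $M'$, so that
$\p^rP\subset c^2\Delta$ for some $r$. The operator $Q:=c^{-2}P\in D(K)$
satisfies $\p^rQ(A)\subset A$. Since $A$ is normal and $\p$ has height at least
two, this forces $Q(A)\subset A$. Hence $cQ\in\Delta$ by~\eqref{eq:pair}, and
\[
  P=c\cdot cQ\in c\Delta\subset\p\Delta .
\]
The bimodule surjection $M\to\Delta/\p\Delta$ therefore factors through $N$.

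\subsubsection*{Step 2: Some $a\in\p$ acts injectively on $N$}
We first check that the left $A$-module $N$ has only finitely many associated
primes. If $N\ne0$, let $\q$ be maximal among the annihilators of non-zero
elements. The elements killed by $\q$ form a non-zero sub-bimodule $N_1$, whose
only associated prime is $\q$. Repeat the construction with $N/N_1$. The
process stops because $N$ is a Noetherian right $\Delta$-module, and finiteness
follows.

No non-zero element of $N$ is killed by $\p$, so no associated prime of $N$
contains $\p$. By prime avoidance, some $a\in\p$ lies in none of them. Such an
element acts injectively.

\subsubsection*{Step 3: Conclusion}
Proposition~\ref{prop:growth} gives $d(N/aN)\le 2n-2$. Since $a\in\p$, Step~1
shows that $\Delta/\p\Delta$ is a quotient of $N/aN$.
\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} contradict each other. This proves
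Theorem~\ref{thm:small}, and with it Theorem~\ref{thm:small-intro}. \qed

\section{Proof of Theorem~\ref*{thm:main}}\label{sec:proof}

\subsection{Proof of Theorem~\ref*{thm:main}: Splitting off variables}

We argue by induction on $\dim R$. If $\dim R=0$, then $R=\C$.

Suppose that some derivation does not preserve $\m$. Then there are a
homogeneous derivation $\delta$ and a homogeneous element $s\in\m$ with
$\delta(s)=1$. Having negative degree, $\delta$ is locally nilpotent. The map
$r\mapsto\sum_k(-s)^k\delta^k(r)/k!$ retracts $R$ onto $R':=\ker\delta$, and
Taylor's formula gives the familiar decomposition $R=R'[s]$, with
$\delta=\partial_s$. The algebra $R'\cong R/(s)$ is reduced and positively
graded. If $R$ is normal, then so is $R'$, and their class groups agree. From
\[
  \Der(R)=\bigl(R\otimes_{R'}\Der(R')\bigr)\oplus R\,\partial_s
\]
we read off that $\nu(R')=\nu(R)$.

Extend an operator $P\in D(R')$ to $R$ by letting it act on coefficients. By
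hypothesis, the extension can be written as $\sum Q_{ij}s^i\partial_s^j$, with
the $Q_{ij}$ in the algebra generated by $R'$ and $\Der(R')$. Restricting to
$R'$ and setting $s=0$ gives $P=Q_{00}$. Thus $R'$ satisfies all hypotheses of
the theorem. It is a polynomial ring by induction, and so is $R$.

It remains to derive a contradiction from the assumptions that $\dim R>0$ and
that every derivation of $R$ preserves $\m$.

\subsection{Proof of Theorem~\ref*{thm:main}: Setup of notation}

Choose a minimal prime of $R$. It is homogeneous and different from $\m$. Let
$R_1$ and $(A,T)$ be as in Lemma~\ref{lem:pair}, and use
Notation~\ref{not:Z}. The ring $A$ is positively graded. The module $T$ is
graded and contains the Euler derivation $E$. It has a system of non-zero
homogeneous generators, of which at most $\nu(R)$ have negative degree. Call
those $\delta_1,\dots,\delta_\nu$.

We grade $\sR$ by $\deg\xi_v=\deg v$, keeping the given grading of $A$. The
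corresponding $\C^*$-action lifts to the normalization, so that $B$ is
$\mathbb Z$-graded. The vector field $\eta:=L_E$ on $Z$ multiplies each
homogeneous element by its degree.

Let $\theta$ be the Liouville form of $T^*X^\circ$. Since $\eta$ restricts to
$E$ on $A$, it projects to $E$ under $p$. The definition of the Liouville form
then gives
\begin{equation}\label{eq:moment}
  \theta(\eta)=\xi_E=:\varepsilon\in B_0 .
\end{equation}
Let $Z'\subset Z$ be the reduced zero set of
$\xi_{\delta_1},\dots,\xi_{\delta_\nu}$. If $\nu=0$, then $Z'=Z$.

\subsection{Proof of Theorem~\ref*{thm:main}: The subvariety $Z'$}

\begin{lem}\label{lem:attr}
Every homogeneous element of $B$ of negative degree vanishes on $Z'$. The
function $\varepsilon$ does not vanish identically on $Z'$.
\end{lem}

\begin{proof}
Apart from the $\xi_{\delta_i}$, the algebra $\sR$ is generated by homogeneous
elements of non-negative degree. The first claim thus holds for elements of
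$\sR$. A homogeneous $b\in B$ of negative degree satisfies a homogeneous
integral equation $b^k+a_1b^{k-1}+\dots+a_k=0$, with $a_j\in\sR$ of degree
$j\cdot\deg b<0$. So $b^k$ vanishes on $Z'$.

For the second claim, let $f\in R_1$ be a non-zero homogeneous element of the
smallest positive degree. The $\delta_i$ preserve the irrelevant ideal of $R_1$
and lower degrees, so $\delta_i(f)=0$. The graph of $df$ over $X^\circ$ is
therefore contained in $Z'$. On this graph, $\varepsilon$ restricts to
$E(f)=(\deg f)\cdot f\neq0$.
\end{proof}

\begin{lem}\label{lem:ci}
Under either hypothesis of Theorem~\ref{thm:main}, there are homogeneous
elements $\varphi_1,\dots,\varphi_r\in B$ of negative degree whose zero set is
$Z'$, and $Z'$ has pure codimension $r$.
\end{lem}

\begin{proof}
The set $Z'$ is non-empty by Lemma~\ref{lem:attr}. If $\nu\le1$, take $r=\nu$
and $\varphi_i=\xi_{\delta_i}$.

Otherwise $\nu=2$ and we are in case~(\ref{il:two}), so that $A=R$. Let $D_i$
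be the Weil divisor of zeros of the vector field $\delta_i$ on $X$. Choose
$k>0$ such that $kD_i$ is the divisor of a function $h_i\in A$, for $i=1,2$.
The divisor $D_i$ is $\C^*$-invariant and the units of $A$ are constant, so
$h_i$ is homogeneous. Set
\[
  \varphi_i:=\xi_{\delta_i}^k/h_i .
\]
This function is regular on $T^*X^\circ$, and it does not vanish identically
over any prime divisor of $X^\circ$. By Theorem~\ref{thm:small} and normality,
$\varphi_i\in B$. It has negative degree, hence vanishes on $Z'$ by
Lemma~\ref{lem:attr}. Conversely, $\xi_{\delta_i}$ vanishes wherever
$\varphi_i$ does. The zero set of $\varphi_1$ and $\varphi_2$ is thus exactly
$Z'$.

If $\delta_1$ and $\delta_2$ are proportional over $K$, then
$\varphi_1/\varphi_2$ is an element of $K$ without zeros or poles in
codimension one. It is a unit of $A$, and we take $r=1$.

Assume that they are not proportional. Every prime divisor of $Z$ meets
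$T^*X^\circ$, by Theorem~\ref{thm:small}. A divisor that dominates $X$ cannot
lie in $Z'$, because $\xi_{\delta_1}$ and $\xi_{\delta_2}$ are independent
linear forms on the generic fiber of $p$. Any other prime divisor is the
closure of the preimage of a prime divisor of $X^\circ$, and $\varphi_1$ does
not vanish on it identically. So $Z'$ contains no divisor. By Krull's theorem
it has pure codimension two, and we take $r=2$.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:main}: End of proof}

By Lemmas~\ref{lem:attr} and~\ref{lem:ci}, the assumptions of
Lemma~\ref{lem:hsop} hold. We obtain a point $z\in Z$ with
$\varepsilon(z)\ne0$, and a system of parameters at $z$ consisting of
eigenfunctions of $\eta$.

By Theorem~\ref{thm:small}, the form $\theta$ is defined on a smooth open
subset of $Z$ whose complement has codimension at least two.
Proposition~\ref{prop:trace} therefore gives $\theta(\eta)(z)=0$. This
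contradicts~\eqref{eq:moment}, and Theorem~\ref{thm:main} follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We show that $\nu(R)=0$ in both cases. Let $\delta\in\Der(R)^0$ be homogeneous
of negative degree. It kills all elements of degree one, and so is zero if
these generate $R$.

In the second case, assume that $\delta\ne0$. Then $\delta$ is non-zero on some
component $\Spec R_1$, where it generates an action of the additive group. As
in the proof of Lemma~\ref{lem:attr}, it kills a non-zero homogeneous
$f\in R_1$ of positive degree. A general orbit is thus an affine line in a
non-zero level set of $f$. Such a level set maps to $\Proj R_1$ with finite
fibers. Hence $\Proj R_1$ is uniruled, contrary to the assumption.
\end{proof}

\begin{rem}\label{rem:limit}
The bounds on $\nu(R)$ are used only in Lemma~\ref{lem:ci}. The proof works for
any reduced, positively graded algebra for which $Z'$ is a set-theoretic
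complete intersection of homogeneous functions of negative degree.

A $\mathbb Z$-graded ring need not have a homogeneous system of parameters at a
fixed point. An example is the quadric $x_1y_1=x_2y_2$ with $\deg x_i=1$ and
$\deg y_i=-1$. Cutting down the planes $\{x=0\}$ and $\{y=0\}$ to the origin
takes two homogeneous functions each, while the quadric has dimension three. We
do not know how to exclude this behavior on $Z$, and we leave Nakai's
conjecture for arbitrary positively graded algebras open.
\end{rem}

\appendix
\part{APPENDIX}

\section{Growth of filtered modules}\label{sec:appendix}

The material of this appendix is standard, cf.~\cite[Ch.~8]{MR01}. We include
the argument because our generators have unequal weights.

Let $\Delta$ be a $\C$-algebra with an exhaustive multiplicative filtration
$\C=F_0\Delta\subset F_1\Delta\subset\cdots$ by finite-dimensional subspaces.
Assume that the associated graded algebra is commutative and finitely
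generated. Then $\Delta$ is right Noetherian. A filtration of a right module
$M$ is \emph{good} if it is exhaustive, bounded below and compatible with that
of $\Delta$, and if the associated graded module is finitely generated. Every
finitely generated module has a good filtration. Each of two good filtrations
is contained in a shift of the other, and the filtrations induced on submodules
and quotients are again good.

For a good filtration on $M\ne0$, the function $k\mapsto\dim F_kM$ is
eventually a quasi-polynomial, by the theorem of Hilbert and Serre. It is
non-decreasing, so its leading coefficient is constant:
\[
  \dim F_kM=e(M)\,k^{d(M)}+O\bigl(k^{d(M)-1}\bigr),\qquad e(M)>0 .
\]
Neither $d(M)$ nor $e(M)$ depends on the good filtration. The integer $d(M)$ is
the Gelfand--Kirillov dimension of $M$, and it does not increase on passing to
submodules or quotients. We set $d(0)=-\infty$.

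\begin{prop}\label{prop:growth}
Let $M$ be a finitely generated right $\Delta$-module with $d(M)\le d$, and let
$a:M\to M$ be an injective endomorphism. Then $d(M/aM)\le d-1$.
\end{prop}

\begin{proof}
Choose a good filtration of $M$, and give $aM$ and $M/aM$ the induced ones.
Then
\[
  \dim F_k(M/aM)=\dim F_kM-\dim F_k(aM).
\]
As $aM\cong M$, the two terms on the right have the same coefficient of $k^d$.
Their difference is $O(k^{d-1})$.
\end{proof}

\end{document}
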